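\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\bd}{\mathbf d}
\newcommand{\bx}{\bm x}
\newcommand{\ba}{\bm a}
\newcommand{\bp}{\bm p}
\newcommand{\bz}{\bm z}
\newcommand{\bX}{\bm X}
\newcommand{\bY}{\bm Y}
\newcommand{\bB}{\bm B}
\newcommand{\bal}{\bm\alpha}
\newcommand{\fa}{\mathsf a}
\newcommand{\rC}{\mathrm C}
\newcommand{\ii}{\mathrm i}
\newcommand{\op}{\mathrm{op}}
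\newcommand{\ol}{\mathrm{OL}}
\newcommand{\cl}{\mathrm{CL}}
\newcommand{\mf}{\mathrm{MF}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dg}{D_{\mathrm{diag}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The critical noise level for closed-loop convergence]{The critical noise level for closed-loop convergence in displacement monotone Mean Field Games of controls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $N$-player games with interaction through states and controls, displacement semi-monotone costs, common noise, and idiosyncratic noise of intensity $\sigma$. For data with Lipschitz second derivatives, we show that the critical noise level for closed-loop convergence has order $1/(N\log N)$. Above this level the game has exactly one closed-loop Nash equilibrium, and the mean square distance of each player from the mean field equilibrium is $O(1/N)$. This rate is optimal. Below the critical level there are smooth data, depending on $N$ but obeying fixed bounds, whose unique closed-loop equilibrium stays at a distance of order one from the mean field equilibrium. Under the lower regularity assumed by Jackson and M\'esz\'aros, the positive result holds for $\sigma\ge C/N$. Their theorem has $\sigma=1$ and a dimension-dependent rate, and it presupposes a regular solution of the Nash system.
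\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper determines how much idiosyncratic noise is needed for the closed-loop Nash equilibria of a displacement monotone Mean Field Game of Controls (MFGC) to converge, and how fast they then converge.

Mean field game theory treats each agent as too small to affect the population. In a closed-loop game, however, the other players observe a deviation and react to it, and their combined reaction need not be small. Idiosyncratic noise hides individual deviations, and quantitative results for nonlinear closed-loop games rely on it. For MFGC, Jackson and M\'esz\'aros \cite{JM25} proved such a result with noise of unit intensity. We sharpen their theorem, extend it to vanishing noise, and show where it stops being true.

\subsection{Mean Field Games of Controls}
The data are a horizon $T>0$, an initial law $m\in\cP_2(\R^d)$, noise intensities $\sigma,\sigma_0\ge0$, and costs
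\[
L:\R^d\times\R^d\times\cP_2(\R^{2d})\to\R,\qquad G:\R^d\times\cP_2(\R^d)\to\R .
\]
We write $z=(x,a)$ for a state--control pair. Let $\xi^1,\dots,\xi^N$ be i.i.d.\ with law $m$, and let $W^0,\dots,W^N$ be Brownian motions in $\R^d$, all independent. We use the augmented filtration that they generate, and put $B^i=\sqrt{2\sigma}\,W^i+\sqrt{2\sigma_0}\,W^0$. Let $m^N_{\bz}$ be the empirical measure of $\bz=(z^1,\dots,z^N)$, and let $m^{N,-i}_{\bz}$ be that of $(z^j)_{j\ne i}$. Set
\[
L^i(\bx,\ba)=L\big(x^i,a^i,m^{N,-i}_{\bx,\ba}\big),\qquad G^i(\bx)=G\big(x^i,m^{N,-i}_{\bx}\big).
\]

\smallskip\noindent\textbf{The open-loop $N$-player game.}
Player $i$ selects a square-integrable progressive process $\alpha^i$. The states and costs are
\begin{equation}\label{game}
X^i_t=\xi^i+\int_0^t\alpha^i_s\,ds+B^i_t,\qquad
J^i=\E\Big[\int_0^TL^i(\bX_t,\bal_t)\,dt+G^i(\bX_T)\Big].
\end{equation}
A profile is a Nash equilibrium if no player can lower $J^i$ by changing only $\alpha^i$. We denote an equilibrium by $(\bX^\ol,\bal^\ol)$.

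\smallskip\noindent\textbf{The closed-loop $N$-player game.}
Here $\sigma>0$. Player $i$ selects a \emph{feedback}, that is, a measurable map $\beta^i:[0,T]\times(\R^d)^N\to\R^d$ with $\sup|\beta^i(t,\bx)|/(1+|\bx|)<\infty$. Then \eqref{game} is used with $\alpha^i_t=\beta^i(t,\bX_t)$. In a Nash equilibrium, no player can lower $J^i$ by changing only $\beta^i$. We denote the equilibrium states and controls by $(\bX^\cl,\bal^\cl)$.

\smallskip\noindent\textbf{The mean field game.}
Let $\alpha$ be square-integrable and progressive for the filtration of $(\xi^1,W^1,W^0)$, with state $X$ as in \eqref{game}. Let $\mu_t$ and $m_T$ be the conditional laws of $(X_t,\alpha_t)$ and $X_T$ given $W^0$. We call $\alpha$ a mean field equilibrium if, with $(\mu,m_T)$ frozen, it minimizes
\[
\alpha'\mapsto\E\Big[\int_0^TL(X'_t,\alpha'_t,\mu_t)\,dt+G(X'_T,m_T)\Big].
\]
Replacing $(\xi^1,W^1)$ by $(\xi^i,W^i)$ gives conditionally i.i.d.\ copies $(X^{\mf,i},\alpha^{\mf,i})$, which we collect in $(\bX^\mf,\bal^\mf)$.

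\subsection{The main results}
Lipschitz continuity in a measure variable always refers to the Wasserstein distance $\bd_1$.

\begin{assumption}\label{A1}
The function $L$ is $C^1$ in $z$, and $L(z,\cdot)$ is $\rC_{\rm reg}$-Lipschitz for every $z$. The gradient $D_zL$ and its flat derivative $\frac{\delta}{\delta m}D_zL(z,\mu,z')$ are $\rC_{\rm reg}$-Lipschitz in all their arguments. The same holds for $G$, with $x$ in place of $z$.
\end{assumption}

\begin{assumption}\label{A2}
There are $\rC_{L,a}>0$ and $\rC_{L,x},\rC_G\ge0$, with
\[
\rC_{\rm disp}:=\rC_{L,a}-T\rC_G-\tfrac{T^2}2\rC_{L,x}>0,
\]
such that for all square-integrable $Z=(X,\alpha)$ and $\bar Z=(\bar X,\bar\alpha)$,
\begin{align*}
\E\big[\big(D_zL(Z,\Law Z)-D_zL(\bar Z,\Law\bar Z)\big)\cdot(Z-\bar Z)\big]&\ge\rC_{L,a}\E|\alpha-\bar\alpha|^2-\rC_{L,x}\E|X-\bar X|^2,\\
\E\big[\big(D_xG(X,\Law X)-D_xG(\bar X,\Law\bar X)\big)\cdot(X-\bar X)\big]&\ge-\rC_G\E|X-\bar X|^2 .
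\end{align*}
\end{assumption}

Assumption \ref{A2} is the monotonicity hypothesis of \cite{JM25}, and Assumption \ref{A1} is weaker than the regularity hypothesis there. To reach the critical noise level we also use the following.

\begin{assumption}\label{A3}
The derivatives $D_\mu L$, $D_{zz}L$, $D_\mu D_zL$, and their analogues for $G$, exist and are $\rC_{\rm reg}$-Lipschitz in all their arguments.
\end{assumption}

A constant is \emph{structural} if it depends only on $d,T,\rC_{\rm reg},\rC_{L,a},\rC_{L,x},\rC_G$. In particular, it does not depend on $N,m,\sigma$ or $\sigma_0$.

\begin{theorem}\label{main}
Let Assumptions \ref{A1} and \ref{A2} hold. There are structural constants $N_0,C_*,C$ such that the following hold for all $N\ge N_0$, $m\in\cP_2(\R^d)$ and $\sigma_0\ge0$.
\begin{enumerate}
\item[(a)] For every $\sigma\ge0$, the mean field equilibrium and the open-loop equilibrium exist and are unique, and
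\begin{equation}\label{estOL}
\E\Big[\sup_{t\le T}|\bX^\ol_t-\bX^\mf_t|^2+\int_0^T|\bal^\ol_t-\bal^\mf_t|^2dt\Big]\le C\big(\Var(m)+\sigma\big).
\end{equation}
\item[(b)] Suppose that
\begin{equation}\label{range}
\sigma\ge\frac{C_*}{N},\qquad\text{or that Assumption \ref{A3} holds and}\quad\sigma\ge\frac{C_*}{N\log N}.
\end{equation}
Then a closed-loop equilibrium exists, and it is unique up to Lebesgue-null sets. Almost surely,
\begin{equation}\label{estCL}
\sup_{t\le T}|\bX^\cl_t-\bX^\ol_t|^2+\int_0^T|\bal^\cl_t-\bal^\ol_t|^2dt\le\frac CN .
\end{equation}
Consequently, for every player $i$,
\begin{equation}\label{estplayer}
\E\Big[\sup_{t\le T}|X^{\cl,i}_t-X^{\mf,i}_t|^2+\int_0^T|\alpha^{\cl,i}_t-\alpha^{\mf,i}_t|^2dt\Big]\le C\Big(\frac{\Var(m)+\sigma}{N}+\frac1{N^2}\Big).
\end{equation}
\end{enumerate}
\end{theorem}

The rate $1/N$ in \eqref{estplayer} is optimal (Proposition \ref{optimal}). Our second result shows that the order $1/(N\log N)$ in \eqref{range} is optimal too.

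\begin{theorem}\label{counter}
Let $d=3$ and $\sigma_0=0$. There are $T>0$, a compactly supported $m$, a choice of the constants in Assumptions \ref{A1}--\ref{A3}, and $c>0$ with the following property. For every sufficiently large $N$ and every
\[
0<\sigma\le\frac{c}{N\log N},
\]
there are smooth $L,G$ that satisfy Assumptions \ref{A1}--\ref{A3} with these constants, for which the $N$-player game has a unique closed-loop equilibrium and
\[
\E\,\bd_1\big(m^N_{\bX^\cl_T},\,m_T\big)\ge c .
\]
Here $m_T$ is the terminal law in the unique mean field equilibrium for $(L,G)$.
\end{theorem}

\begin{remark}
The costs in Theorem \ref{counter} depend on $N$ and $\sigma$, although their bounds do not. The theorem therefore identifies the threshold for convergence that is uniform over the class of data, which is the kind of convergence given by Theorem \ref{main}. We do not prove that one fixed pair $(L,G)$ fails to converge along a sequence $\sigma_N$. The example uses interaction through the controls and $\rC_{L,x}>0$. Without Assumption \ref{A3}, we leave open the range between $1/(N\log N)$ and $1/N$.
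\end{remark}

\subsection{Context and related literature}\ \par
\smallskip\noindent\textbf{The convergence problem for standard MFGs.}
For fixed $\sigma>0$, quantitative closed-loop convergence was first obtained from the master equation in \cite{CDLL}. Fluctuations were identified in \cite{DLR}, and a general qualitative theory is given in \cite{La}. Given a sufficiently smooth solution of the master equation, Arnese and Lacker \cite{AL} obtain sharp rates for the laws of $k$ players, a different quantity from the coupling error in \eqref{estplayer}.

Under displacement monotonicity, open-loop convergence is proved in \cite{JT}. Direct estimates on the Nash system were developed by Cirant and Redaelli \cite{CR}, for $\sigma$ bounded away from zero, and by Cirant, Jackson and Redaelli \cite{CJR}. Section 7 of \cite{CJR} studies a joint limit $N\to\infty$, $\sigma_N\to0$, without interaction through the controls.

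On the negative side, Cardaliaguet and Rainer \cite{CaR} obtain limits that are not mean field equilibria, by a folk theorem in an ergodic game. Bressan and Shen \cite{BS} show that first order Nash systems for two players are generically ill-posed. The latter phenomenon is the one behind Theorem \ref{counter}.

\smallskip\noindent\textbf{The convergence problem for MFGC.}
Qualitative results are due to Djete \cite{Dj}. Open-loop equilibria with controlled volatility are treated in \cite{BH}, and distributed equilibria in \cite{LM}.

The closest work is \cite{JM25}, where $\sigma=1$ and $m\in\cP_p$ with $p>4$. The bound there for the left side of \eqref{estOL} is $CNr_d(N)$, where $r_d(N)\ge N^{-1/2}$ is the dimension-dependent sampling rate of \cite{FG}. The estimate \eqref{estCL} is proved there in expectation, assuming that the Nash system has a symmetric solution with bounded second derivatives. In the later paper \cite{JM26}, the same authors solve the Nash system and the master equation for $C^5$ data and $\sigma=1$. For such data this opens the route of \cite{CDLL,DLR} to a dimension-free rate.

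Compared with these works, Theorems \ref{main} and \ref{counter} give
\begin{itemize}
\item the critical order of $\sigma$, with the optimal rate throughout the range above it; we know of no earlier result that identifies this order;
\item existence, uniqueness among all feedbacks of linear growth, and the optimal rate, with less regularity and fewer moments than in \cite{JM25}.
\end{itemize}

\subsection{Proof strategy}
A heuristic for the threshold is as follows. One player moves an empirical average by $1/N$, and noise moves it by $\sqrt{\sigma/N}$. A deviation is therefore hidden when $N\sigma\gg1$; related considerations appear in \cite{FLP}. For smaller $\sigma$, the Nash system can amplify a disturbance by a factor $e^{c/(N\sigma)}$. Smooth data produce disturbances that are only polynomially small in $N$, so these become visible when $1/(N\sigma)$ has order $\log N$.

For the positive result, we take two ideas from \cite{CJR,JM25}. We compare the Nash system with the open-loop decoupling field, and we close a bootstrap on a quadratic quantity along trajectories. We then add two ingredients. The first is a matrix norm that propagates the weakness of the interaction independently of $\sigma$; it gives the range $\sigma\ge C_*/N$. The second is a coupling of two copies of the game with independent idiosyncratic noises; it gains a power of $N$, and hence the logarithm.

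For the negative result, we construct an explicit solution of the Nash system. It is a wave that starts polynomially small at time $T$ and grows to order one backward in time.

\subsection{Outline of the paper}
Section \ref{s2} fixes notation, and Section \ref{s3} treats the fixed-point map for the controls. Parts (a) and (b) of Theorem \ref{main} are proved in Sections \ref{s4} and \ref{s5}. Section \ref{s6} contains the examples.

\section{Notation and preliminaries}\label{s2}

\subsection{Notation}
Unless stated otherwise, $C$ is structural and may change from line to line. Constants written $C'$ may depend on all the data, including $N$ and $\sigma$. We write $\E_t$ for conditional expectation at time $t$. The flat derivative is characterized by
\[
F(\mu')-F(\mu)=\int_0^1\!\!\int\frac{\delta F}{\delta m}\big((1-\lambda)\mu+\lambda\mu',z'\big)\,(\mu'-\mu)(dz')\,d\lambda,
\]
and $D_\mu F=D_{z'}\frac{\delta F}{\delta m}$. We put $\Var(\mu)=\frac12\iint|z-z'|^2\mu(dz)\mu(dz')$.

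Let $n=Nd$. We use $|\cdot|$ for Euclidean and Frobenius norms, and $|\bx|_\infty=\max_i|x^i|$. The projection $\pi_i$ sets the components of player $i$ to zero. For a matrix $M=(M_{ij})_{i,j\le N}$ with $d\times d$ blocks, define the norm
\[
\rho(M)=|M|_\op+\sqrt N\max_i\Big(\sum_{j\ne i}|M_{ij}|^2\Big)^{1/2}.
\]

\begin{lemma}\label{rho}
We have
\[
\rho(MM')\le\rho(M)|M'|_\op+|M|_\op\rho(M'),\qquad |M\bx|_\infty\le\rho(M)|\bx|_\infty,\qquad \sum_{i\ne j}|M_{ij}|^2\le\rho(M)^2.
\]
If $\bx\cdot M\bx\ge c|\bx|^2$ for all $\bx$, with $c>0$, then $\rho(M^{-1})\le c^{-1}+c^{-2}\rho(M)$.
\end{lemma}

\begin{proof}
Let $M_i^\circ$ be the $i$th block row of $M$ with its diagonal block set to zero. The $i$th block row of $MM'$ is $M_{ii}M'_{i\cdot}+M_i^\circ M'$. Hence $|(MM')_i^\circ|\le|M|_\op|(M')^\circ_i|+|M_i^\circ||M'|_\op$, which gives the first inequality. The next two follow from the definition. For the last, take $M'=M^{-1}$ in the same row identity, and use $|M^{-1}|_\op\le1/c$ and $|M_{ii}^{-1}|_\op\le1/c$.
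\end{proof}

\subsection{Linear parabolic theory}
Let $\sigma>0$, so that $\bB$ is a Brownian motion in $\R^n$ with covariance at least $2\sigma I$. For a profile of feedbacks $\beta$, consider
\begin{equation}\label{sde}
d\bX_s=\beta(s,\bX_s)\,ds+d\bB_s,\qquad
\cA^\beta=\partial_t+\sigma\Delta+\sigma_0\sum_{j,k}\tr D_{jk}+\beta\cdot D .
\end{equation}
We write $\E^{t,\bx}$ when $\bX_t=\bx$. A \emph{strong solution} of a parabolic equation is a continuous function on $[0,T]\times\R^n$, of polynomial growth, that lies in $W^{1,2}_{r,\rm loc}([0,T)\times\R^n)$ for all $r<\infty$ and solves the equation a.e. Its gradient is continuous for $t<T$. We use three classical facts.

\begin{enumerate}
\item[(F1)] The SDE \eqref{sde} has a unique strong solution \cite{Ve}. By Girsanov's theorem, the law of $\bX_s$ is equivalent to Lebesgue measure after the initial time. By Gr\"onwall's lemma, $\sup|\bX|\le C'(1+|\bx|+\sup|\bB|)$.
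\item[(F2)] Let $f$ be measurable and $g$ continuous, both of polynomial growth. Then $\E^{t,\bx}[g(\bX_T)+\int_t^Tf(s,\bX_s)ds]$ is a strong solution of $\cA^\beta V+f=0$, $V(T)=g$. It\^o's formula holds for strong solutions along \eqref{sde}, for any feedback \cite[Ch.~2]{Kr}. We also use the local $W^{1,2}_r$ and Schauder estimates \cite[Ch.~IV]{LSU}.
\item[(F3)] Let $\beta$ be continuous, with $D\beta$ bounded and continuous. Then $\mathcal S_{t,s}g(\bx)=\E^{t,\bx}g(\bX_s)$ satisfies $\|D\mathcal S_{t,s}g\|_\infty\le C'\|Dg\|_\infty$ and $\|D\mathcal S_{t,s}g\|_\infty\le C'(s-t)^{-1/2}\|g\|_\infty$ \cite{EL}.
\end{enumerate}

\section{Analysis of the fixed-point map}\label{s3}

Assumptions \ref{A1} and \ref{A2} are in force in Sections \ref{s3}--\ref{s5}. Collect the players' own gradients as
\[
\Lambda_x=(D_{x^i}L^i)_i,\qquad\Lambda_a=(D_{a^i}L^i)_i,\qquad\Lambda=(\Lambda_x,\Lambda_a),\qquad\Gamma=(D_{x^i}G^i)_i .
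\]
Part (iii) of the next lemma is \cite[Lemma 3.4]{JM25}. We include its proof because our hypotheses are weaker.

\begin{lemma}\label{finite}
For $N\ge2$, $\bz=(\bx,\ba)$ and $\bar\bz=(\bar\bx,\bar\ba)$, the following hold.
\begin{enumerate}
\item[(i)] $|\Lambda^i(\bz)-\Lambda^i(\bar\bz)|\le C(|z^i-\bar z^i|+N^{-1/2}|\bz-\bar\bz|)$, and likewise for $\Gamma$.
\item[(ii)] If $z^i=\bar z^i$, then $|L^i(\bz)-L^i(\bar\bz)|\le CN^{-1/2}|\bz-\bar\bz|$, and likewise for $G^i$.
\item[(iii)] We have
\begin{align*}
(\Lambda(\bz)-\Lambda(\bar\bz))\cdot(\bz-\bar\bz)&\ge(\rC_{L,a}-\tfrac CN)|\ba-\bar\ba|^2-(\rC_{L,x}+\tfrac CN)|\bx-\bar\bx|^2,\\
(\Gamma(\bx)-\Gamma(\bar\bx))\cdot(\bx-\bar\bx)&\ge-(\rC_G+\tfrac CN)|\bx-\bar\bx|^2.
\end{align*}
\item[(iv)] Under Assumption \ref{A3}, each of the Jacobians $\partial_{\bx}\Lambda_x$, $\partial_{\ba}\Lambda_x$, $\partial_{\bx}\Lambda_a$, $\partial_{\ba}\Lambda_a$, $D\Gamma$ is $C$-Lipschitz from $|\cdot|_\infty$ to $\rho$. The maps $\pi_iDL^i$ and $\pi_iDG^i$ are $CN^{-1/2}$-Lipschitz from $|\cdot|_\infty$ to $|\cdot|$.
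\end{enumerate}
\end{lemma}

\begin{proof}
We have $\bd_1(m^{N,-i}_{\bz},m^{N,-i}_{\bar\bz})\le\min\{(N-1)^{-1/2}|\bz-\bar\bz|,|\bz-\bar\bz|_\infty\}$. This gives (i) and (ii). It also gives (iv), because $D_{z^j}[F(m^{N,-i}_{\bz})]=(N-1)^{-1}D_\mu F(m^{N,-i}_{\bz},z^j)$ for $j\neq i$.

For (iii), apply Assumption \ref{A2} with $(Z,\bar Z)$ uniform on the points $(z^i,\bar z^i)$. This gives the first inequality without the terms $C/N$, but with $m^N_{\bz}$ in place of $m^{N,-i}_{\bz}$. Since $m^{N,-i}_{\bz}-m^N_{\bz}=N^{-1}(m^{N,-i}_{\bz}-\delta_{z^i})$, the discrepancy in the $i$th component is
\[
\frac1N\int_0^1\!\!\int\frac{\delta}{\delta m}D_zL\big(z^i,(1-\lambda)m^N_{\bz}+\lambda m^{N,-i}_{\bz},z'\big)\,(m^{N,-i}_{\bz}-\delta_{z^i})(dz')\,d\lambda .
\]
When $\bz$ is replaced by $\bar\bz$, this changes by at most $CN^{-1}(|z^i-\bar z^i|+N^{-1/2}|\bz-\bar\bz|)$. The vector of discrepancies is thus $C/N$-Lipschitz. The argument for $\Gamma$ is the same.
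\end{proof}

From now on $N\ge N_0$, where $N_0$ is large enough that the constants in (iii) satisfy
\begin{equation}\label{N0}
(\rC_{L,a}-\tfrac CN)-T(\rC_G+\tfrac CN)-\tfrac{T^2}2(\rC_{L,x}+\tfrac CN)\ge\tfrac12\rC_{\rm disp}.
\end{equation}

We will sometimes replace $L^i$ and $G^i$ by their convolutions with a mollifier on $\R^{2n}$ and $\R^n$. We call this the \emph{mollified case}. Properties (i)--(iv) are preserved with the same constants, and they are all that our study of the $N$-player game uses. In the mollified case, $\Lambda$, $\Gamma$, $\pi_iDL^i$ and $\pi_iDG^i$ have bounded derivatives of every positive order. By (i) and (ii), the five Jacobians in (iv) have $\rho$-norm at most $C$, and
\begin{equation}\label{cross}
|\pi_iDL^i|+|\pi_iDG^i|\le CN^{-1/2}.
\end{equation}

We use repeatedly that a Lipschitz, strongly monotone map $\cM$ of a Hilbert space has a unique zero. Indeed, $I-\lambda\cM$ is a contraction for small $\lambda>0$.

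\begin{lemma}\label{fixed}
The equation $\Lambda_a(\bx,\ba)+\bp=0$ has a unique solution $\ba=\fa(\bx,\bp)$, and $\fa$ is $C$-Lipschitz. In the mollified case, $\fa$ has bounded derivatives of every positive order, and its Jacobians satisfy $\rho(\fa_x)+\rho(\fa_p)\le C$. If Assumption \ref{A3} also holds, then $\fa_x$ and $\fa_p$ are $C$-Lipschitz from $|\cdot|_\infty$ to $\rho$.
\end{lemma}

\begin{proof}
The map $\Lambda_a$ is Lipschitz, and strongly monotone in $\ba$. This gives the first claim. In the mollified case, $\fa_p=-(\partial_{\ba}\Lambda_a)^{-1}$ and $\fa_x=\fa_p\,\partial_{\bx}\Lambda_a$. Lemma \ref{rho} bounds their $\rho$-norms and shows that $\fa$ is $C$-Lipschitz for $|\cdot|_\infty$. The last claim follows from Lemma \ref{finite}(iv) and the identity $M^{-1}-\bar M^{-1}=M^{-1}(\bar M-M)\bar M^{-1}$.
\end{proof}

\section{Stability for the Pontryagin system and open-loop convergence}\label{s4}

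We put the monotonicity argument of \cite{PW,JT,JM25} in Hilbert space form. Fix $t_0\in[0,T)$. Let $\|\cdot\|$ be the $L^2(dt\otimes d\mathbb P)$ norm on progressive processes on $[t_0,T]$. Let $\bm\eta$ be a continuous adapted process with $\E\sup|\bm\eta|^2<\infty$. For a control $\bal$, set $\bX_t=\bm\eta_t+\int_{t_0}^t\bal_s\,ds$ and
\[
\bY_t=\E_t\Big[\Gamma(\bX_T)+\int_t^T\Lambda_x(\bX_s,\bal_s)\,ds\Big],\qquad
\cM(\bal;\bm\eta)_t=\Lambda_a(\bX_t,\bal_t)+\bY_t .
\]

\begin{lemma}\label{stab}
The map $\cM(\cdot\,;\bm\eta)$ has a unique zero $\bal[\bm\eta]$, and
\begin{equation}\label{stabest}
C^{-1}\|\cM(\bal;\bm\eta)\|\le\|\bal-\bal[\bm\eta]\|\le C\|\cM(\bal;\bm\eta)\|,\qquad
\|\bal[\bm\eta]-\bal[\bar{\bm\eta}]\|^2\le C\,\E\sup_t|\bm\eta_t-\bar{\bm\eta}_t|^2 .
\end{equation}
For $t_0=0$ and $\bm\eta=\bm\xi+\bB$, this zero is the unique open-loop equilibrium.
\end{lemma}

\begin{proof}
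By Lemma \ref{finite}(i), $\cM$ is $C$-Lipschitz in $(\bal,\bm\eta)$. Let $\delta$ denote the difference of quantities associated with two controls and the same $\bm\eta$. By Fubini's theorem,
\[
\langle\delta\cM,\delta\bal\rangle=\E\Big[\int_{t_0}^T(\delta\Lambda_a\cdot\delta\bal+\delta\Lambda_x\cdot\delta\bX)\,dt+\delta\Gamma\cdot\delta\bX_T\Big]\ge\tfrac12\rC_{\rm disp}\|\delta\bal\|^2 .
\]
The inequality follows from Lemma \ref{finite}(iii), \eqref{N0} and $\E|\delta\bX_t|^2\le t\|\delta\bal\|^2$. This gives the zero and \eqref{stabest}.

The component $\cM^i$ is the gradient of $J^i$ with respect to $\alpha^i$. Varying only $\alpha^i$ in the last display shows that $J^i$ is convex in $\alpha^i$. Hence the equilibria are exactly the zeros of $\cM$.
\end{proof}

\begin{lemma}\label{mfe}
There is a unique mean field equilibrium, and it satisfies
\[
\E\Big[\Var(m_T)+\int_0^T\Var(\mu_t)\,dt\Big]\le C(\Var(m)+\sigma).
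\]
\end{lemma}

\begin{proof}
For a single player facing a frozen pair $(\mu,m_T)$, put
\[
\cM^\mu(\alpha;\eta)_t=D_aL(X_t,\alpha_t,\mu_t)+\E_t\Big[D_xG(X_T,m_T)+\int_t^TD_xL(X_s,\alpha_s,\mu_s)\,ds\Big].
\]
In Lemma \ref{finite}(iii), vary only one player's variables, and let the empirical measure of the others converge as $N\to\infty$. This gives the inequalities of Assumption \ref{A2} pointwise in $z$ and $x$, for any frozen measure. The proof of Lemma \ref{stab} therefore applies to $\cM^\mu$. In particular, the zero of $\cM^\mu$ is the unique best response.

Define $\cM^\mf(\alpha)$ by taking $\eta=\xi^1+B^1$ and letting $(\mu,m_T)$ be the conditional laws generated by $\alpha$. The mean field equilibria are the zeros of $\cM^\mf$. This map is Lipschitz. It is strongly monotone by Assumption \ref{A2}, applied conditionally on $W^0$. Hence it has a unique zero $\alpha^{\mf,1}$, and
\begin{equation}\label{mfstab}
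\|\alpha-\alpha^{\mf,1}\|\le C\|\cM^\mf(\alpha)\| .
\end{equation}

By independence, $\alpha^{\mf,i}$ is also the zero of $\cM^\mu(\cdot\,;\xi^i+B^i)$ in the filtration of all the players. The second estimate in \eqref{stabest} gives
\[
\|\alpha^{\mf,1}-\alpha^{\mf,2}\|^2+\E\sup_t|X^{\mf,1}_t-X^{\mf,2}_t|^2\le C\,\E\sup_t|\xi^1-\xi^2+B^1_t-B^2_t|^2\le C(\Var(m)+\sigma).
\]
The two copies are conditionally i.i.d., so this is the required bound.
\end{proof}

The next estimate is of a type familiar from weak propagation of chaos; see \cite{DLR,CST}.

\begin{lemma}\label{sampling}
Suppose that $F$ and $\frac{\delta F}{\delta m}$ are $K$-Lipschitz. If $\mu^k$ is the empirical measure of an i.i.d.\ sample $Z_1,\dots,Z_k$ from $\mu$, then $\E|F(\mu^k)-F(\mu)|^2\le3K^2\Var(\mu)/k$.
\end{lemma}

\begin{proof}
Let $\tilde\mu^k$ be obtained by replacing $Z_1$ with an independent copy $\tilde Z_1$. Then $\bd_1(\mu^k,\tilde\mu^k)\le|Z_1-\tilde Z_1|/k$. By the Efron--Stein inequality, the variance of $F(\mu^k)$ is at most $K^2\Var(\mu)/k$.

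For the bias, put $\mu_\lambda=(1-\lambda)\mu+\lambda\mu^k$ and $\tilde\mu_\lambda=(1-\lambda)\mu+\lambda\tilde\mu^k$. By exchangeability,
\begin{align*}
\E F(\mu^k)-F(\mu)&=\int_0^1\E\Big[\frac{\delta F}{\delta m}(\mu_\lambda,Z_1)-\frac{\delta F}{\delta m}(\mu_\lambda,\tilde Z_1)\Big]d\lambda\\
&=\int_0^1\E\Big[\frac{\delta F}{\delta m}(\mu_\lambda,Z_1)-\frac{\delta F}{\delta m}(\tilde\mu_\lambda,Z_1)\Big]d\lambda .
\end{align*}
The squared bias is therefore at most $2K^2\Var(\mu)/k^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
It remains to prove \eqref{estOL}. The component $\cM^i(\bal^\mf;\bm\xi+\bB)$ differs from $\cM^\mu(\alpha^{\mf,i};\xi^i+B^i)=0$ only in that $\mu_t$ and $m_T$ are replaced by the empirical measures of the other $N-1$ copies. Conditionally on $(W^0,\xi^i,W^i)$, these copies are i.i.d.\ samples from $\mu_t$ and $m_T$. Apply Lemma \ref{sampling} to $D_zL$ and $D_xG$, and sum over $i$:
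\[
\|\cM(\bal^\mf;\bm\xi+\bB)\|^2\le\frac{CN}{N-1}\,\E\Big[\Var(m_T)+\int_0^T\Var(\mu_t)\,dt\Big].
\]
Lemmas \ref{stab} and \ref{mfe} now bound the difference of the controls. The bound on the states follows by integration.
\end{proof}

\section{The $N$-player Nash system and closed-loop convergence}\label{s5}

Let $\sigma>0$, and write $\dg u=(D_iu^i)_i$. In Lagrangian form, the Nash system is
\begin{equation}\label{nash}
\cA^bu^i+L^i(\bx,b)=0,\qquad b=\fa(\bx,\dg u),\qquad u^i(T)=G^i,\qquad i=1,\dots,N.
\end{equation}

\subsection{Estimates for the open-loop problem}

\begin{proposition}\label{vprop}
There is a continuous $v:[0,T]\times\R^n\to\R^n$, $C$-Lipschitz in $\bx$, such that
\[
\bal^\ol_t=b_0(t,\bX^\ol_t),\qquad b_0:=\fa(\bx,v).
\]
In the mollified case, $v$ is smooth, $\rho(Dv)\le C$, and
\begin{equation}\label{veq}
\cA^{b_0}v+\Lambda_x(\bx,b_0)=0,\qquad v(T)=\Gamma .
\end{equation}
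If Assumption \ref{A3} also holds, then $Dv(t,\cdot)$ is $C$-Lipschitz from $|\cdot|_\infty$ to $\rho$.
\end{proposition}

\begin{proof}
Let $v(t_0,\bx)$ be the value of $\bY_{t_0}$ at the zero of $\cM(\cdot\,;\bx+\bB-\bB_{t_0})$, and let $v(T)=\Gamma$. The contraction that produces this zero preserves processes adapted to the Brownian increments after $t_0$. Thus $v$ is deterministic, and it is $C$-Lipschitz by \eqref{stabest}.

For a square-integrable initial state $\bX_{t_0}$ known at time $t_0$, we have $\bY_{t_0}=v(t_0,\bX_{t_0})$. This holds first for simple random variables, and then by density. A zero of $\cM$ restricts to a zero on each $[t,T]$, so $\bY_t=v(t,\bX_t)$ and $\bal_t=b_0(t,\bX_t)$. In particular,
\[
v(t_0,\bx)=\E\Big[v(t,\bX_t)+\int_{t_0}^t\Lambda_x\,ds\Big],
\]
which gives continuity in time. By (F2), $v$ is a strong solution of \eqref{veq}. In the mollified case it is smooth up to $t=T$, by local parabolic regularity.

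Differentiating \eqref{veq} gives, along the flow with drift $b_0$,
\begin{equation}\label{riccati}
Dv(t,\bx)=\E^{t,\bx}\Big[D\Gamma(\bX_T)+\int_t^T\mathcal R(s,\bX_s)\,ds\Big],\qquad
\mathcal R=\partial_{\bx}\Lambda_x+(Dv+\partial_{\ba}\Lambda_x)(\fa_x+\fa_pDv).
\end{equation}
We already know that $|Dv|_\op\le C$. Hence Lemma \ref{rho} gives the linear bound $\rho(\mathcal R)\le C(1+\rho(Dv))$. Gr\"onwall's lemma, applied to $\sup_{\bx}\rho(Dv(t,\bx))$, yields $\rho(Dv)\le C$.

It follows that $v$ and $b_0$ are $C$-Lipschitz for $|\cdot|_\infty$. Two solutions of the SDE that start from $\bx$ and $\bar\bx$ and have the same noise thus stay within $C|\bx-\bar\bx|_\infty$ in that norm. Let $\delta$ denote differences along these solutions. Under Assumption \ref{A3}, Lemmas \ref{rho}, \ref{finite} and \ref{fixed} give
\[
\rho(\delta D\Gamma)\le C|\bx-\bar\bx|_\infty,\qquad\rho(\delta\mathcal R)\le C\big(\rho(\delta Dv)+|\bx-\bar\bx|_\infty\big).
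\]
The last claim follows from \eqref{riccati} and Gr\"onwall's lemma.
\end{proof}

\subsection{From the Pontryagin system to the Nash system}
In this subsection the data are mollified. We construct the gradient of a solution of \eqref{nash} before the solution itself. The unknowns are $w$, which will be $\dg u-v$, and $q^i$, which will be $\pi_iDu^i$. Put
\[
p=v+w,\qquad b=\fa(\bx,p),\qquad r^i=q^i+\pi_iD_{\ba}L^i(\bx,b),\qquad\cE^i=\sum_{k\ne i}(D_ib^k)^\top r^{i,k},
\]
where $r^{i,k}$ is the $k$th block of $r^i$. Consider the system
\begin{align}
\cA^bw+Dv\,(b-b_0)+\Lambda_x(\bx,b)-\Lambda_x(\bx,b_0)+\cE&=0,& w(T)&=0,\label{weq}\\
\cA^bq^i+\pi_i\big((Db)^\top r^i+D_{\bx}L^i(\bx,b)\big)&=0,& q^i(T)&=\pi_iDG^i.\label{qeq}
\end{align}
A \emph{regular solution} on $[T_0,T]$ is a strong solution $U=(w,q^1,\dots,q^N)$ for which $U$ and $DU$ are bounded and continuous.

\begin{lemma}\label{local}
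Either there is a regular solution on $[0,T]$, or there are $T_*\in[0,T)$ and an unbounded solution on $(T_*,T]$ that is regular on every $[T_0,T]$ with $T_0>T_*$. In the first case, \eqref{nash} has a strong solution with $\dg u=p$ and $\pi_iDu^i=q^i$.
\end{lemma}

\begin{proof}
The system has the form $\cA^{b_0}U+\mathcal F(t,\bx,U,DU)=0$. By \eqref{cross} and Lemma \ref{fixed}, $\mathcal F$ is Lipschitz on bounded sets of $(U,DU)$, uniformly in $(t,\bx)$. Moreover, $|\mathcal F|\le C'(1+|DU|)$ as long as $U$ is bounded. By (F3), the Duhamel equation
\[
U(t)=\mathcal S_{t,T}U(T)+\int_t^T\mathcal S_{t,s}\mathcal F(s)\,ds,
\]
with the semigroup of $b_0$, can be solved by contraction. The existence time depends only on the $C^1_b$ norm of the terminal value. By (F2), the result is a regular solution. While $U$ is bounded,
\[
\|DU(t)\|_\infty\le C'+C'\int_t^T(s-t)^{-1/2}\big(1+\|DU(s)\|_\infty\big)\,ds .
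\]
The singular Gr\"onwall inequality \cite[Lemma 7.1.1]{He} then bounds $DU$. This proves the alternative.

Suppose the solution is global. Let $g^i$ be $q^i$ with $p^i$ inserted as its $i$th block. Since $p^i+D_{a^i}L^i(\bx,b)=0$, we have $g^i+D_{\ba}L^i=r^i$. Equations \eqref{veq}, \eqref{weq} and \eqref{qeq} therefore combine to
\[
\cA^bg^i+(Db)^\top g^i+D\big[L^i(\bx,b)\big]=0,\qquad g^i(T)=DG^i .
\]
Let $\bX$ have drift $b$, and let $\mathcal J_s=\partial_{\bx}\bX_s$. It\^o's formula for $\mathcal J_s^\top g^i(s,\bX_s)$ shows that $g^i$ is the gradient of
\[
u^i(t,\bx):=\E^{t,\bx}\Big[G^i(\bX_T)+\int_t^TL^i\big(\bX_s,b(s,\bX_s)\big)\,ds\Big].
\]
By (F2), $u$ solves \eqref{nash}.
\end{proof}

For a regular solution on $[T_0,T]$, with $\bX$ having drift $b$, define
\[
K(T_0)=\sup_{t\in[T_0,T],\,\bx}\E^{t,\bx}\int_t^T|Dw(s,\bX_s)|^2ds .
\]
We will use the decomposition
\begin{equation}\label{Db}
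Db=M+\fa_pDw,\qquad M:=\fa_x(\bx,p)+\fa_p(\bx,p)Dv,\qquad\rho(M)\le C .
\end{equation}

\begin{lemma}\label{first}
If $K(T_0)\le1$, then $|w|+\max_i|q^i|\le CN^{-1/2}$ on $[T_0,T]\times\R^n$. Moreover, $K(T_0)\le C_1/(2N\sigma)$ for a structural constant $C_1$.
\end{lemma}

\begin{proof}
By \eqref{Db}, $|Db|_\op\le C(1+|Dw|)$. Since $K(T_0)\le1$, there is a structural $\tau>0$ such that $\E^{t,\bx}\int_t^{t_1}|Db|_\op\,ds\le\frac12$ whenever $T_0\le t\le t_1\le(t+\tau)\wedge T$. By \eqref{qeq} and \eqref{cross},
\[
|q^i(t,\bx)|\le\|q^i(t_1)\|_\infty+\tfrac12\sup_{s\in[t,t_1]}\|q^i(s)\|_\infty+CN^{-1/2}.
\]
Take suprema and iterate over $\lceil T/\tau\rceil$ intervals. This gives $|q^i|+|r^i|\le CN^{-1/2}$.

Only the off-diagonal blocks of $Db$ enter $\cE$. By the Cauchy--Schwarz inequality, \eqref{Db} and Lemma \ref{rho},
\begin{equation}\label{Ebound}
|\cE|\le\max_i|r^i|\Big(\sum_{i\ne k}|D_ib^k|^2\Big)^{1/2}\le CN^{-1/2}(1+|Dw|).
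\end{equation}
Thus $|\cA^bw|\le C|w|+CN^{-1/2}(1+|Dw|)$. Integrating along $\bX$, and using $K(T_0)\le1$ and Gr\"onwall's lemma, we get $|w|\le CN^{-1/2}$. Finally, It\^o's formula for $|w|^2$ gives
\[
2\sigma\,\E^{t,\bx}\int_t^T|Dw|^2ds\le2\,\E^{t,\bx}\int_t^T|w|\,|\cA^bw|\,ds\le\frac CN. \qedhere
\]
\end{proof}

This closes the bootstrap when $N\sigma\ge C_1$. For smaller noise, we use that most of the source $\cE$ is insensitive to the idiosyncratic noise.

\begin{lemma}\label{second}
Suppose that Assumption \ref{A3} holds, $N\sigma\le C_1$ and $K(T_0)\le1$. Then
\[
K(T_0)\le CN^{-1/2}e^{C/(N\sigma)}.
\]
\end{lemma}

\begin{proof}
Fix $t\in[T_0,T]$ and $\bx$. Let $\bX$ and $\tilde\bX$ start from $(t,\bx)$ and have drift $b$. They share the common noise, but have independent idiosyncratic noises $(W^i)$ and $(\tilde W^i)$. For a function $f$, put $\delta f_s=f(s,\bX_s)-f(s,\tilde\bX_s)$. Define
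\[
\Theta=N^{-1/2}+\sup_{s\in[t,T]}|\bX_s-\tilde\bX_s|_\infty,\qquad
\Xi_s=|Dw(s,\bX_s)|+|Dw(s,\tilde\bX_s)|,\qquad
I(s)=\E\int_s^T\Xi_{s'}^2\,ds' .
\]

\emph{Step 1: the copies are close.}
The maps $v$ and $\fa$ are $C$-Lipschitz for $|\cdot|_\infty$, and $|w|\le CN^{-1/2}$. Hence
\begin{equation}\label{dp}
|\delta p_s|_\infty+|\delta b_s|_\infty\le C\big(|\bX_s-\tilde\bX_s|_\infty+N^{-1/2}\big)\le C\Theta .
\end{equation}
Apply Gr\"onwall's lemma, and bound the maximum of the $N$ Brownian increments by their fourth moments. This gives
\begin{equation}\label{Theta}
\E\Theta^2\le C\big(N^{-1}+\sigma\sqrt N\big)\le CN^{-1/2}.
\end{equation}

\emph{Step 2: the coefficients.}
By \eqref{dp}, Lemma \ref{fixed} and Proposition \ref{vprop}, we have $\rho(\delta M)\le C\Theta$. Put $Q_s=\sqrt N\max_i|\delta q^i_s|$. Lemma \ref{finite}(iv) gives $|\delta r^i|\le N^{-1/2}(Q+C\Theta)$. Now use \eqref{Db}, and bound the two terms that contain $Dw$ separately, without cancellation. Arguing as in \eqref{Ebound}, we obtain
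\begin{equation}\label{dE}
\max_i\big|\delta\big[(Db)^\top r^i\big]\big|+|\delta\cE|\le CN^{-1/2}(Q+\Theta+\Xi).
\end{equation}
The other terms in \eqref{weq} can be written as
\[
Dv\,(b-b_0)+\Lambda_x(\bx,b)-\Lambda_x(\bx,b_0)=\widetilde Mw,
\]
where
\[
\widetilde M=\int_0^1\big(Dv+\partial_{\ba}\Lambda_x(\bx,\fa(\bx,v+\lambda w))\big)\,\fa_p(\bx,v+\lambda w)\,d\lambda .
\]
As above, $|\widetilde M|_\op\le C$ and $|\delta\widetilde M|_\op\le C\Theta$. Therefore
\begin{equation}\label{dM}
|\delta[\widetilde Mw]|\le C|\delta w|+CN^{-1/2}\Theta .
\end{equation}

\emph{Step 3: the equation for $q$.}
Represent \eqref{qeq} along both copies, in their joint filtration. By \eqref{dE} and Lemma \ref{finite}(iv),
\[
Q_s\le C\,\E_s\Big[\Theta+\int_s^T(Q_{s'}+\Xi_{s'})\,ds'\Big].
\]
Since $I$ is nonincreasing, Gr\"onwall's lemma gives
\begin{equation}\label{Q}
\E Q_s^2\le C\big(\E\Theta^2+I(s)\big).
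\end{equation}

\emph{Step 4: the equation for $w$.}
The two idiosyncratic noises are independent. Hence the quadratic variation of $\delta w$ has density at least
\[
2\sigma\big(|Dw(s,\bX_s)|^2+|Dw(s,\tilde\bX_s)|^2\big)\ge\sigma\Xi_s^2.
\]
By It\^o's formula, \eqref{dE} and \eqref{dM},
\[
\E|\delta w_s|^2+\sigma I(s)\le C\,\E\int_s^T|\delta w|\Big(|\delta w|+N^{-1/2}(Q+\Theta+\Xi)\Big)\,ds' .
\]
For each $y\in\{Q,\Theta,\Xi\}$, Young's inequality gives
\[
CN^{-1/2}|\delta w|\,y\le\frac\sigma2y^2+\frac{C^2}{2N\sigma}|\delta w|^2 .
\]
Together with \eqref{Q}, this shows that $\phi(s):=\E|\delta w_s|^2+\frac\sigma2I(s)$ satisfies
\[
\phi(s)\le C\sigma\,\E\Theta^2+C\Big(1+\frac1{N\sigma}\Big)\int_s^T\phi(s')\,ds' .
\]
Thus $I(t)\le Ce^{C/(N\sigma)}\E\Theta^2$. Use \eqref{Theta}, and take the supremum over $(t,\bx)$.
\end{proof}

\subsection{Existence and uniqueness of the equilibrium}
We return to general data.

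\begin{proposition}\label{exist}
For suitable structural $N_0$ and $C_*$, condition \eqref{range} implies that \eqref{nash} has a strong solution with
\[
|\dg u-v|+\max_i|\pi_iDu^i|\le CN^{-1/2}.
\]
\end{proposition}

\begin{proof}
First let the data be mollified. We claim that $K(T_0)\le1$ implies $K(T_0)\le\frac12$. If $N\sigma\ge C_1$, this is Lemma \ref{first}. Otherwise, taking $C_*\ge C_1$, we are in the second case of \eqref{range}. For large $C_*$ and $N_0$, Lemma \ref{second} then gives
\[
K(T_0)\le CN^{-1/2+C/C_*}\le CN^{-1/4}\le\tfrac12.
\]

The function $K$ is nonincreasing, and $K(T)=0$. It is continuous, by the Markov property and the boundedness of $Dw$ on each $[T_0,T]$. Hence $K\le\frac12$ throughout the interval of existence. By Lemma \ref{first}, the solution is bounded. Lemma \ref{local} now gives the proposition in the mollified case.

Let the mollification radius $\eps$ tend to zero. Then $\Lambda_\eps\to\Lambda$ and $\Gamma_\eps\to\Gamma$ uniformly. By strong monotonicity, $\fa_\eps\to\fa$ and $v_\eps\to v$ uniformly as well. Consequently $|Du_\eps|+|b_\eps|\le C'(1+|\bx|)$, with $C'$ independent of $\eps$. The stochastic representation of $u_\eps$ gives
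\[
|u^i_\eps(t,\bx)-G^i_\eps(\bx)|\le C'(1+|\bx|^2)\sqrt{T-t}.
\]
By the local $W^{1,2}_r$ estimates, a subsequence converges weakly in $W^{1,2}_{r,\rm loc}$, and locally uniformly together with its gradients on $[0,T)\times\R^n$. The limit is the required solution.
\end{proof}

The next result holds for every $\sigma>0$. We will use it on both sides of the threshold.

\begin{proposition}\label{unique}
Suppose that \eqref{nash} has a strong solution with $|Du|\le C'(1+|\bx|)$. Then $b=\fa(\bx,\dg u)$ is a closed-loop equilibrium, and every closed-loop equilibrium equals $b$ a.e.
\end{proposition}

\begin{proof}
The function $a^i\mapsto L^i(\bx,(a^i,b^{-i}))+a^i\cdot D_iu^i$ is strongly convex, and it is minimized at $b^i$. Apply It\^o's formula to $u^i$ along any deviation of player $i$. The resulting cost is at least $\E u^i(0,\bm\xi)$, with equality for $b^i$. So $b$ is an equilibrium.

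Now let $\beta$ be any equilibrium. Let $V^i(t,\bx)$ be the cost of player $i$ under $\beta$, starting from $(t,\bx)$. It has quadratic growth, and by (F2) it solves $\cA^\beta V^i+L^i(\bx,\beta)=0$. Put
\[
h(t,\bx,a)=L^i\big(\bx,(a,\beta^{-i})\big)+a\cdot D_iV^i.
\]
Its minimizer in $a$ is measurable and locally bounded for $t<T$. Let player $i$ use this minimizer on a compact set $\mathcal K\subset(0,T)\times\R^n$, and use $\beta^i$ elsewhere. By It\^o's formula, the cost changes by
\[
\E\int_0^T\mathbf 1_{\mathcal K}(t,\bX_t)\big[\min_ah(t,\bX_t,a)-h(t,\bX_t,\beta^i)\big]\,dt,
\]
where $\bX$ is the state under the deviation. The change must be nonnegative. By (F1), $\beta^i$ therefore minimizes $h$ a.e. Hence $\beta=\fa(\bx,\dg V)$ a.e.

Set $f=V-u$. Then $|\beta-b|\le C|Df|$, and
\[
\cA^\beta f^i=L^i(\bx,b)-L^i(\bx,\beta)+(b-\beta)\cdot Du^i .
\]
So $|\cA^\beta f|\le C'(1+|\bx|)|Df|$, and
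\[
\cA^\beta|f|^2\ge2\sigma|Df|^2-C'(1+|\bx|)|f||Df|\ge-C'(1+|\bx|^2)|f|^2 .
\]
Along the flow of $\beta$ from $(t,\bx)$, the process
\[
\exp\Big(C'\int_t^s(1+|\bX_{s'}|^2)\,ds'\Big)|f(s,\bX_s)|^2
\]
is thus a local submartingale. By (F1), $\sup|\bX|$ has Gaussian tails. Hence there is $\tau>0$, independent of $(t,\bx)$, such that this process has an integrable supremum on $[t,(t+\tau)\wedge T]$. Since $f(T)=0$, backward induction in steps of length $\tau$ gives $f=0$. Therefore $\beta=b$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Existence and uniqueness follow from Propositions \ref{exist} and \ref{unique}. Moreover, $|b-b_0|\le CN^{-1/2}$, and $b_0$ is $C$-Lipschitz. Hence, for a.e.\ $t$,
\[
|\bal^\cl_t-\bal^\ol_t|\le C|\bX^\cl_t-\bX^\ol_t|+CN^{-1/2}.
\]
The noise cancels in $\bX^\cl-\bX^\ol$, so Gr\"onwall's lemma gives \eqref{estCL} pathwise. By uniqueness, the equilibria are invariant under permutations of the players. Combining \eqref{estOL} with \eqref{estCL} and dividing by $N$ gives \eqref{estplayer}.
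\end{proof}

\section{Sharpness of the rate and of the noise level}\label{s6}

\subsection{The rate}

\begin{proposition}\label{optimal}
Let $d=1$, $\sigma=1$, $\sigma_0=0$, $m=\delta_0$, and
\[
L=\tfrac12a^2,\qquad G(x,\nu)=\frac1{4T}\sin x\int\sin y\,\nu(dy).
\]
Then Assumptions \ref{A1}--\ref{A3} hold. There is $c>0$ such that the left side of \eqref{estplayer} is at least $c/N$ for all large $N$.
\end{proposition}

\begin{proof}
The assumptions hold with $\rC_{L,a}=1$, $\rC_{L,x}=0$ and $\rC_G=1/(2T)$. By symmetry, the mean field equilibrium is $\alpha=0$. We compute
\[
\cM^i(0;\bB)_t=\frac{e^{-2(T-t)}}{4T}\cos(B^i_t)\,\frac1{N-1}\sum_{j\ne i}\sin(B^j_t).
\]
Thus $\|\cM(0;\bB)\|$ is bounded below, uniformly in $N$. By \eqref{stabest}, so is $\|\bal^\ol-\bal^\mf\|$. Now use \eqref{estCL} and exchangeability.
\end{proof}

\subsection{A growing wave}
We turn to Theorem \ref{counter}. Write $x=(y,\theta,s)$ and $a=(a_y,a_\theta,a_s)$. Let $m$ be the law of $(0,\theta,0)$, with $\theta$ uniform on $[0,2\pi]$. The coordinate $y$ carries the wave, $\theta$ gives each player a phase, and $s$ acts as a clock. The parameters $T,\eps\in(0,1]$ and $\kappa$ will be chosen later, subject to
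\begin{equation}\label{kappa}
1\le\kappa\le N,\qquad N\sigma\kappa\le1 .
\end{equation}
In the rest of the paper, $C$ is \emph{universal}: it does not depend on $N,\sigma,\kappa,T,\eps$.

Let $R(\lambda)=(1+e^{-2\lambda})^{-1/2}$. Then $R'=R(1-R^2)$, and $R$ and each of its derivatives are $O(e^\lambda)$. With $\ii=\sqrt{-1}$, define
\begin{gather*}
e_k=\frac1N\sum_je^{\ii k\theta^j},\qquad g=|e_1|^2+|e_2|^2,\qquad
\zeta=R\big(\kappa(\tfrac T2-t-100g)\big)\exp\Big(\ii\kappa\sum_jy^j\Big),\\
\omega^i=\kappa^{-1}\re\big[\zeta\,(e^{\ii\theta^i}-e_1)\big],\qquad
u^i=\omega^i+(T-t)s^i-\tfrac16(T-t)^3 .
\end{gather*}
The candidate equilibrium is
\begin{equation}\label{bwave}
b^i_y=-\partial_{y^i}\omega^i=\im\big[\zeta\,(e^{\ii\theta^i}-e_1)\big],\qquad
b^i_\theta=-\partial_{\theta^i}\omega^i+\eps|\zeta|^2,\qquad
b^i_s=t-T .
\end{equation}
Call a real-valued polynomial in several complex variables and their conjugates \emph{tame} if its degree and coefficients are universally bounded and it vanishes when its last variable is zero.

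\begin{lemma}\label{wave}
We have $|\partial_{\theta^i}\omega^i|\le C/\kappa$. There are a universal $k_0\ge2$ and a tame polynomial $P$ such that, for all $i$,
\begin{equation}\label{waveeq}
\cA^bu^i+\tfrac12|b^i|^2+s^i-\eps b^i_\theta|\zeta|^2+P\big(e^{\ii\theta^i},e_1,\dots,e_{k_0},\zeta\big)=0 .
\end{equation}
\end{lemma}

\begin{proof}
The clock terms cancel:
\[
\cA^b\big[(T-t)s^i-\tfrac16(T-t)^3\big]+\tfrac12|b^i_s|^2+s^i=0.
\]
Next, $\partial_{y^j}\omega^i$ does not depend on $j$, and $\sum_jb^j_y=0$. Therefore
\begin{equation}\label{cancel}
\sum_jb^j_y\,\partial_{y^j}\omega^i=0 .
\end{equation}
This cancellation is essential, since the individual summands are of order one. We also have
\[
\partial_t\omega^i+\sigma\sum_j\partial^2_{y^j}\omega^i=-\big(1-|\zeta|^2+N\sigma\kappa\big)\re\big[\zeta\,(e^{\ii\theta^i}-e_1)\big],
\]
which is tame by \eqref{kappa}. For the remaining derivatives, use
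\[
\partial_{\theta^j}e_k=\frac{\ii k}Ne^{\ii k\theta^j},\qquad
\partial_{\theta^j}\zeta=-100\kappa(1-|\zeta|^2)\,\zeta\,\partial_{\theta^j}g .
\]
Since $1\le\kappa\le N$, both $\partial_{\theta^j}\omega^i$ and $\partial^2_{\theta^j}\omega^i$ have the form
\[
\frac1N\Pi\big(e^{\ii\theta^i},e^{\ii\theta^j},e_1,e_2,\zeta\big)+\frac{\mathbf 1_{i=j}}\kappa\,\widetilde\Pi\big(e^{\ii\theta^i},e_1,e_2,\zeta\big),
\]
where $\Pi$ and $\widetilde\Pi$ are tame and independent of $i,j$. This gives the first claim. It also shows that $b^j_\theta$ is tame in $(e^{\ii\theta^j},e_1,e_2,\zeta)$.

Averaging over $j$ replaces each power of $e^{\ii\theta^j}$ by some $e_k$ or $\bar e_k$. Hence $\sum_j(\sigma\partial^2_{\theta^j}\omega^i+b^j_\theta\partial_{\theta^j}\omega^i)$ is tame in $(e^{\ii\theta^i},e_1,\dots,e_{k_0},\zeta)$. So are $|b^i_y|^2$, $|b^i_\theta|^2$ and $\eps b^i_\theta|\zeta|^2$. Take $-P$ to be the sum of all these contributions, with their coefficients in \eqref{waveeq}.
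\end{proof}

\subsection{Construction of the costs}
Equation \eqref{waveeq} tells us what the running cost must be. We cannot simply insert the formula for $\zeta$, because it oscillates too fast. Instead we recover $\zeta$ from the controls of the other players. Where this is impossible, $\zeta$ is so small that its formula can be used.

The functions below are smooth functions of $z$ and of finitely many integrals of bounded smooth functions against $\mu$. We compute their flat derivatives by the chain rule. Let $\|f\|_5$ be the largest supremum norm of a function obtained from $f$ by at most five operations. Each operation is a flat derivative, or a partial derivative in $z$ or in a variable introduced by a flat derivative. A bound on $\|f\|_5$ implies Assumptions \ref{A1} and \ref{A3} for $f$, with constant $C\|f\|_5$.

Fix a smooth $\chi:\R\to[0,1]$ that equals $1$ on $(-\infty,\frac12]$ and $0$ on $[1,\infty)$. Fix also a smooth, compactly supported $\psi:\R\to[-3,3]$ with $\psi(r)=r$ for $|r|\le2$.

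\begin{lemma}\label{phase}
There is a function $\Psi$ on $\cP_2(\R^3)$ with $\|\Psi\|_5\le N^C$ such that $\Psi(m^{N,-i}_{\bx})=\exp(\ii\kappa\sum_{j\ne i}y^j)$ for all $\bx$.
\end{lemma}

\begin{proof}
Divide the circle $\R/2\pi\mathbb Z$ into $2N$ equal arcs. Let $\varrho_l$ be a smooth function with values in $[0,1]$, supported inside the $l$th arc and equal to $1$ on its middle third. Let $\varphi_l$ be a smooth real $2\pi$-periodic function with $\varphi_l(r)\equiv r \pmod{2\pi}$ outside that middle third. These functions can be chosen with $C^5$ norms at most $N^C$. Put
\[
\lambda_l(\nu)=\chi\Big((N-1)\!\int\varrho_l(\kappa y)\,d\nu\Big),\qquad
\Psi(\nu)=\frac{\sum_l\lambda_l(\nu)\exp\big(\ii(N-1)\int\varphi_l(\kappa y)\,d\nu\big)}{\sum_l\lambda_l(\nu)} .
\]
Since $\sum_l\varrho_l\le1$, at least one $\lambda_l(\nu)$ equals $1$. The denominator is therefore at least $1$, and $\|\Psi\|_5\le N^C$.

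If $\nu=m^{N,-i}_{\bx}$ and $\lambda_l(\nu)\ne0$, then no $\kappa y^j$ with $j\ne i$ lies in the middle third of the $l$th arc. Every exponential with nonzero weight thus has the required value.
\end{proof}

For $\mu\in\cP_2(\R^6)$, define
\begin{gather*}
\hat\mu_k=\int e^{\ii k\theta}d\mu,\qquad\gamma(\mu)=|\hat\mu_1|^2+|\hat\mu_2|^2,\qquad
\tau(\mu)=T+\int\psi(a_s)\,d\mu,\\
e_k(x,\mu)=\tfrac1Ne^{\ii k\theta}+\tfrac{N-1}N\hat\mu_k,\qquad g(x,\mu)=|e_1(x,\mu)|^2+|e_2(x,\mu)|^2,\\
Z(t,x,\mu)=R\big(\kappa(\tfrac T2-t-100g(x,\mu))\big)\,e^{\ii\kappa y}\,\Psi(\mu^x),
\end{gather*}
where $\mu^x$ is the state marginal. When $\gamma(\mu)<\frac14$, let $S=S(\mu)\in\mathbb C$ solve
\begin{equation}\label{read}
(1-|\hat\mu_1|^2)\,S-\overline{(\hat\mu_2-\hat\mu_1^2)}\;\overline S=2\ii\int\psi(a_y)\big(e^{-\ii\theta}-\overline{\hat\mu_1}\big)\,d\mu .
\end{equation}
This real-linear equation is uniformly invertible, because $1-|\hat\mu_1|^2\ge\frac34$ and $|\hat\mu_2-\hat\mu_1^2|\le\frac12$. Set
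\[
\hat\zeta(x,\mu)=\chi(8\gamma(\mu))\,S(\mu)+\big(1-\chi(8\gamma(\mu))\big)\,Z(\tau(\mu),x,\mu).
\]
The costs are
\begin{align*}
L(x,a,\mu)&=\tfrac12|a|^2+s-\eps\,\psi(a_\theta)\,|\hat\zeta(x,\mu)|^2+P\big(e^{\ii\theta},e_1(x,\mu),\dots,e_{k_0}(x,\mu),\hat\zeta(x,\mu)\big),\\
G(x,\nu)&=\kappa^{-1}\re\big[Z(T,x,\nu)\,(e^{\ii\theta}-e_1(x,\nu))\big].
\end{align*}
The definition of $G$ makes sense because $Z$ and $e_1$ depend only on the state marginal.

\begin{proof}[Proof of Theorem \ref{counter}]
\emph{Step 1: the assumptions.}
The first term of $\hat\zeta$ is a fixed function with finite $\|\cdot\|_5$ norm. On the support of the second term we have $\gamma(\mu)\ge\frac1{16}$, so $g(x,\mu)\ge\frac1{20}$ for large $N$. Since $\frac T2-\tau(\mu)\le3$, the argument of $R$ there is at most $-2\kappa$. In $G$, the argument of $R$ is at most $-\kappa T/2$.

By Lemma \ref{phase}, there is a universal $A$ such that $G$ and the second term of $\hat\zeta$ have $\|\cdot\|_5$ norm at most $N^Ae^{-\kappa T/2}$. Choose
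\[
\kappa=\frac{2(A+1)}T\log N .
\]
Then both norms are at most $1/N$. Moreover, \eqref{kappa} holds for large $N$ whenever
\[
\sigma\le\frac{T}{2(A+1)N\log N}.
\]

It follows that $\|\hat\zeta\|_5\le C$, so Assumptions \ref{A1} and \ref{A3} hold with a universal constant. The third term of $L$ has norm at most $C\eps$. The fourth has norm at most $C$ and does not depend on the player's own control. Write $\delta X=X-\bar X$ and $\delta\alpha=\alpha-\bar\alpha$. The left side of the first inequality in Assumption \ref{A2} is then at least
\[
(1-C\eps)\|\delta\alpha\|_{L^2}^2-C\|\delta X\|_{L^2}\big(\|\delta X\|_{L^2}+\|\delta\alpha\|_{L^2}\big).
\]
Fix a small universal $\eps$. We may take $\rC_{L,a}=\frac12$, with $\rC_{L,x}$ and $\rC_G$ universal. Then fix $T$ small enough that $\rC_{\rm disp}>0$. All the constants in the assumptions are now independent of $N$ and $\sigma$.

\emph{Step 2: the closed-loop equilibrium.}
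For large $N$, every component of $b^i$ in \eqref{bwave} lies in $[-2,2]$, where $\psi$ is the identity. Fix $(t,\bx)$, and let $\mu=m^{N,-i}_{\bx,b(t,\bx)}$. Then $\tau(\mu)=t$, $e_k(x^i,\mu)=e_k$ and $Z(t,x^i,\mu)=\zeta$. On the support of $\mu$ we have
\[
2\ii a_y=\zeta(e^{\ii\theta}-e_1)-\bar\zeta(e^{-\ii\theta}-\bar e_1).
\]
Substituting this into \eqref{read} gives $S(\mu)=\zeta$ whenever $\gamma(\mu)<\frac14$. Hence $\hat\zeta(x^i,\mu)=\zeta$ for every $(t,\bx)$.

By \eqref{bwave}, $D_aL(x^i,b^i,\mu)+D_iu^i=0$, which says that $b=\fa(\bx,\dg u)$. Equation \eqref{waveeq} reads $\cA^bu^i+L^i(\bx,b)=0$, and $u^i(T)=G^i$. So $u$ solves \eqref{nash}, and its gradient is bounded. By Proposition \ref{unique}, $b$ is the unique closed-loop equilibrium.

\emph{Step 3: the mean field equilibrium.}
Consider the control $\alpha^\circ_t=(0,0,t-T)$, and let $\mu^\circ_t$ be the corresponding state--control law. Under $\mu^\circ_t$, the coordinate $\theta$ is uniform modulo $2\pi$, and $a_y=0$. Thus $\gamma=0$, $S=0$ and $\hat\zeta(\cdot,\mu^\circ_t)\equiv0$.

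Since $P$ is tame, $L(x,a,\mu^\circ_t)=\frac12|a|^2+s$. It follows that $\cM^\mf(\alpha^\circ)_t=\E_t[D_xG]=O(1/N)$. By \eqref{mfstab},
\begin{equation}\label{meanMF}
\int\theta\,dm_T=\pi+O(1/N).
\end{equation}

\emph{Step 4: the two equilibria separate.}
Let $\zeta_t=\zeta(t,\bX^\cl_t)$. By Lemma \ref{wave}, the $\theta$-coordinates of $\bX^\cl$ satisfy
\[
\theta^j_t=\theta^j_0+\eps\int_0^t|\zeta_{t'}|^2dt'+O(1/\kappa)+\sqrt{2\sigma}\,W^{j,\theta}_t ,
\]
where $W^{j,\theta}$ is the $\theta$-component of $W^j$. The integral is the same for all players, so it does not affect $|e_1|$ or $|e_2|$. Initially $\E|e_k|^2=1/N$. Hence, for every $t$,
\[
\E\,g(\bX^\cl_t)\le C(N^{-1}+\kappa^{-2}+\sigma).
\]
The right side tends to zero, and $\kappa\to\infty$. Therefore $|\zeta_t|\to\mathbf 1_{t<T/2}$ in probability for each $t\ne T/2$, uniformly over the permitted values of $\sigma$. Consequently
\[
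\E\int\theta\,dm^N_{\bX^\cl_T}=\pi+\frac{\eps T}2+o(1).
\]
The function $x\mapsto\theta$ is $1$-Lipschitz. Comparing with \eqref{meanMF}, we obtain $\E\,\bd_1(m^N_{\bX^\cl_T},m_T)\ge\eps T/4$ for large $N$. The theorem follows with $c=\min\{\eps T/4,\;T/(2A+2)\}$.
\end{proof}

\end{document}
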